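# Classification of graph product von Neumann algebras over transvection-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study isomorphisms $M_\Gamma^t\cong N_\Lambda$ between graph products of arbitrary diffuse tracial von Neumann algebras over arbitrary finite transvection-free graphs. We show that the two decompositions agree after collapsing subgraphs, which answers a question of Horbez and Ioana, and that corresponding vertex algebras are stably isomorphic. For vertex algebras of type II$_1$ we obtain a complete classification: the amplification factors that occur are exactly the solutions of an explicit linear system attached to the graph. In the absence of separating stars, $t=1$ and a single unitary conjugates all vertex algebras. In general, both triviality of the fundamental group and isomorphism of the vertex algebras can fail.

## 1. Introduction and statement of the main results

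### 1.1. Introduction

Let $\Gamma$ be a finite simple graph with a tracial von Neumann algebra $M_v$ at each vertex. The graph product $M_\Gamma$ [CF17] places $M_v$ and $M_w$ in tensor position when $v,w$ are adjacent, and in free position otherwise. The rigidity problem asks how much of this data can be recovered from $M_\Gamma$. For special classes of vertex factors it was studied in [CDD25, BCC24, CC25, DV25]. Its analogues for groups and for measure equivalence are treated in [GM19, EH24, EH26].

To our knowledge, the strongest results for general vertex algebras are those of Horbez and Ioana [HI25]. They concern *transvection-free* graphs, meaning that $\mathrm{lk}(v)\not\subset\mathrm{st}(w)$ whenever $v\ne w$. Theorems A, B and C of [HI25] recover the graph, and the vertex algebras up to mutual strong intertwining, in three cases:

- diffuse vertex algebras over square-free graphs;
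- amenable diffuse vertex algebras;
- II$_1$ factors over graphs whose connected components are strongly reduced.

Theorem D of [HI25] gives unitary conjugacy for II$_1$ factors when the girth is at least $5$. Remark 1.2(1) of [HI25] asks whether strongly reduced components suffice for all diffuse vertex algebras.

We answer this question with a theorem whose only hypothesis on the graphs is transvection-freeness. We then determine how far intertwining can be upgraded to isomorphism.

### 1.2. Rigidity results

Subsets of a graph are viewed as full subgraphs. For $S\subset\Gamma$, let $S^\perp$ be the set of vertices adjacent to every vertex of $S$, and put $\hat S=S\cup S^\perp$. Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$, and put $\bar S=S\cup\partial S$.

A nonempty $S$ is *collapsible* if $\partial S=S^\perp$. It can then be replaced by one vertex carrying $M_S$. A graph is *strongly reduced* if its proper collapsible subgraphs are single vertices.

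**Setting.** The finite simple graphs $\Gamma,\Lambda$ are transvection-free and have at least two vertices. The tracial algebras $(M_v)_{v\in\Gamma}$ and $(N_w)_{w\in\Lambda}$ are diffuse. Thus $M_\Gamma$ and $N_\Lambda$ are II$_1$ factors. Given an isomorphism $\theta:M_\Gamma^t\to N_\Lambda$, we view them as corners of one II$_1$ factor, and we write $\preceq$ for Popa's strong intertwining $\prec^s$ in that factor.

**Theorem A.** *Let $\theta:M_\Gamma^t\to N_\Lambda$ be an isomorphism. There are a transvection-free graph $\Upsilon$ with at least two vertices and partitions $\Gamma=\bigsqcup_{i\in\Upsilon}S_i$ and $\Lambda=\bigsqcup_{i\in\Upsilon}A_i$ into collapsible subgraphs, both with quotient graph $\Upsilon$, such that for every $i$,*
$$M_{S_i}\preceq N_{A_i},\qquad N_{A_i}\preceq M_{S_i},\qquad \min(|S_i|,|A_i|)=1.$$
*If the connected components of $\Gamma$ and $\Lambda$ are strongly reduced, or if all vertex algebras are amenable, then all $S_i$ and $A_i$ are single vertices.*

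This contains the three intertwining theorems of [HI25] and answers the question above.

We now compare the vertex algebras themselves. An *amplification of size $s$* of $M_v$ is a corner $e(M_v\bar\otimes\mathbb B(\ell^2))e$ with its normalized trace, where $e$ has central support $1$ and trace $s<\infty$. It is *scalar* if the center-valued trace of $e$ is constant. For factors this is the usual $M_v^s$.

**Definition 1.1.** Let $\mu:\Gamma\to\mathbb R$. The *weight* of a clique is the sum of $\mu$ over its vertices. We call $\mu$ *balanced* if the following hold.

- **(B1)** For every $T\subset\Gamma$, all maximal cliques of $T^\perp$ have the same weight, denoted $\mu[T^\perp]$. Here $\emptyset^\perp=\Gamma$ and $\mu[\emptyset]=0$.
- **(B2)** If $C\subset\Gamma$ is nonempty and connected and $(\partial C)^\perp\cap C=\emptyset$, then $\mu[(\partial C)^\perp]=0$.

A vertex $v$ is *pinned* if $(\partial C)^\perp\subset\mathrm{st}(v)$ for some connected component $C$ of $\Gamma\setminus\mathrm{st}(v)$.

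**Theorem B.** *Assume that the connected components of $\Gamma$ and $\Lambda$ are strongly reduced. If $M_\Gamma^t\cong N_\Lambda$, then there are a graph isomorphism $\alpha:\Gamma\to\Lambda$ and numbers $t_v>0$ such that:*

1. *the tracial algebra $N_{\alpha(v)}$ is isomorphic to an amplification of $M_v$ of size $t_v$, which is scalar if $v$ is pinned;*
2. *the function $\mu(v)=\log t_v$ is balanced, and $\mu[\Gamma]=\log t$.*

*Conversely, (1) and (2) imply $M_\Gamma^t\cong N_\Lambda$, provided that all $M_v$ are of type II$_1$ or that all $t_v$ equal $1$.*

Strong reducedness only serves to avoid collapsing. In general, Theorem B holds over the graph $\Upsilon$ of Theorem A. For non-factorial vertex algebras, the relation obtained in [HI25] was a finite index inclusion between corners.

Recall that $\Gamma$ has *no separating star* if every $\Gamma\setminus\mathrm{st}(v)$ is connected.

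**Theorem C.** *Keep the notation of Theorem A.*

1. *If $\Gamma$ has no separating star, then $t=1$, each $S_i$ is a single vertex, and there is one unitary $u\in N_\Lambda$ with $u\theta(M_{S_i})u^*=N_{A_i}$ for all $i$.*
2. *If $\Gamma$ is triangle-free, then $t=1$. If moreover all vertex algebras are factors, each $\theta(M_{S_i})$ is unitarily conjugate to $N_{A_i}$.*
3. *If all vertex algebras are abelian, then $t=1$ and each $\theta(M_{S_i})$ is unitarily conjugate to $N_{A_i}$.*

Parts (1) and (2) contain [HI25, Theorem D]. Part (1) needs neither factoriality nor a girth condition. Its hypotheses on $\Gamma$ hold asymptotically almost surely for random graphs of constant edge density [Da12].

### 1.3. Applications

Let $\mathrm{Aut}(\Gamma;M_\Gamma)$ be the group of graph automorphisms $\alpha$ such that $M_{\alpha(v)}\cong M_v$ as tracial algebras for all $v$.

**Corollary D.** *If $\Gamma$ has no separating star, or is triangle-free, or carries abelian vertex algebras, then $\mathcal F(M_\Gamma)=\{1\}$. In the first case,*
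$$\mathrm{Out}(M_\Gamma)\cong\Big(\prod_{v\in\Gamma}\mathrm{Aut}(M_v,\tau_v)\Big)\rtimes\mathrm{Aut}(\Gamma;M_\Gamma).$$

In particular, the factor of every transvection-free right-angled Artin group of rank at least $2$ has trivial fundamental group.

It is natural to hope that [HI25, Theorem D] extends to all graphs in Theorem B. This is false.

**Theorem E.** *Let $R$ be the hyperfinite II$_1$ factor.*

1. *There are a square-free transvection-free graph $\Gamma$ and II$_1$ factors $(M_v),(N_v)$ such that $M_\Gamma\cong N_\Gamma$, while some $M_v$ is isomorphic to no $N_w$.*
2. *There is a transvection-free graph $\Gamma$ with at least two vertices such that $\mathcal F(R_\Gamma)=\mathbb R_+^*$.*

**Remark 1.2.** The converse in Theorem B and Theorem E(2) use Shlyakhtenko's absorption theorem [Sh26], which builds on the isomorphism of the free group factors [OAI26]. The other assertions of Theorems A to E do not. We do not prove the converse in Theorem B when type I summands are present and $\mu\neq0$, and we do not treat non-diffuse vertex algebras.

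### 1.4. Comments on the proofs of the main results

We use the hulls developed in [BCC24, HI25]. Instead of inducting on maximal joins as in [HI25], we compare the hull of $M_v$ directly with that of $M_{\mathrm{lk}(v)}$.

Intertwiners are then organized into Morita equivalences, which we call bridges. Bridges satisfy a Helly property, modelled on that of convex subcomplexes of CAT(0) cube complexes. This replaces the computation along cycles in [HI25, Section 11].

The converse in Theorem B is proved by repeatedly adding edges across a separating set. This resembles the two-pair contraction used to colour weakly chordal graphs [HHM89].

## 2. Preliminaries

### 2.1. Graphs

A *cone point* of $S$ is a vertex $v\in S$ with $S\subset\mathrm{st}(v)$. In a transvection-free graph with at least two vertices, $\mathrm{lk}(v)$ is nonempty and has no cone point, and $\mathrm{lk}(v)^\perp=\{v\}$.

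### 2.2. Intertwining in graph products

We write $\prec$ for Popa's intertwining relation [Po06]. A *piece* of $Q$ is an algebra $Qz$, where $z$ is a nonzero projection in the relative commutant of $Q$. Thus $Q\preceq Q_1$ means that every piece of $Q$ intertwines into $Q_1$. We use the following standard facts freely [Va08, DHI19, OP10].

- If $Q\prec Q_1\preceq Q_2$, then $Q\prec Q_2$.
- If $Q\prec Q_1$, then the relative commutant of $Q_1$ intertwines into that of $Q$.
- If $Q\prec Q_1$, there is a largest projection $z$ with $Qz\preceq Q_1$. It is nonzero and commutes with the normalizer of $Q$.
- If $Q\preceq Q_1$, then $Q$ is amenable relative to $Q_1$. Relative amenability is transitive and insensitive to amplifying the ambient algebra.

Let $M=M_\Gamma$ have diffuse vertex algebras, and let $Q$ be a subalgebra of a corner of an amplification of $M$. We say that $Q$ has *hull* $S$ if $Q\preceq M_S$, and $Q\prec M_T$ only when $S\subset T$. Put $Z_S=\mathcal Z(M_{\hat S})=M_{\hat S}'\cap M$.

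**Theorem 2.1** ([HI25]).

**(a)** *$M_S'\cap M=\mathcal Z(M_S)\bar\otimes M_{S^\perp}$, and $\mathcal Z(M_S)$ is the tensor product of the $\mathcal Z(M_v)$ over the cone points $v$ of $S$. The hull of $M_S$ is $S$.*

**(b)** *The unit of $Q$ is a finite sum of projections $z$, commuting with the normalizer of $Q$, such that $Qz$ has a hull. If $Q\preceq M_S$ and $Q\preceq M_T$, then $Q\preceq M_{S\cap T}$.*

**(c)** *If $Q$ has hull $S$ and $Q\preceq M_Sz$ with $z\in Z_S$, then $\mathcal N(Q)''\preceq M_{\hat S}z$.*

**(d)** *If $S\subset T$, $z\in M_T'\cap M$, $Q\preceq M_S$ and $Q\preceq M_Tz$, then $Q\preceq M_Sz$.*

**(e)** *Suppose that $Q\subset eM_Se$ and $Q\not\prec_{M_S}M_T$ for all $T\subsetneq S$. If $x\in eM$ and $Qx\subset\sum_{i=1}^kx_iM_{\hat S}$, then $x\in M_{\hat S}$.*

**(f)** *Let $Q_1,Q_2$ commute and let $D\subset\Gamma$. Suppose that for every $x\in D$, neither algebra intertwines into $M_{\Gamma\setminus\{x\}}$ or $M_{\mathrm{st}(x)}$. Then $Q_1\vee Q_2$ is amenable relative to $M_{D^\perp}$.*

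**(g)** *$E_{M_U}(\overline{\mathrm{sp}}\,M_SM_T)\subset\overline{\mathrm{sp}}\,M_{S\cap U}M_{T\cap U}$.*

**(h)** *Let $T\subset S$ and let $(x_n)$ be a bounded net in $M_S$. If $\|E_{M_T}(ax_nb)\|_2\to0$ for all $a,b\in M_S$, then the same holds for all $a,b\in M$.*

In [HI25] these are, in order: Lemma 2.16; Proposition 3.7 and Corollary 3.5; Proposition 3.10; Corollary 3.11; Proposition 3.9(1); Theorems 4.2 and 4.3; Lemma 2.15; and Proposition 2.17. Remark 3.15 there covers amplifications. Part (f) rests on [Io15, Va13, BCC24]. For (g), one applies the retraction of the right-angled Coxeter group $\mathcal W_\Gamma$ onto $\mathcal W_U$ in Lemma 2.15.

By (e), for projections $z,z'\in Z_S$,
$$M_Sz\prec M_{\hat S}z'\quad\Longrightarrow\quad zz'\neq0. \tag{2.1}$$

**Lemma 2.2.** *If a piece of $M_S$ is amenable relative to $M_T$, then every vertex of $S\setminus T$ is a cone point of $S$.*

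*Proof.* Suppose that $x\in S\setminus T$ and $x'\in S\setminus\mathrm{st}(x)$. There is an $M_S$-central state $\varphi$ on $\langle M,e_{M_T}\rangle$. Let $E$ be the projection of $L^2(M)$ onto the closed span of the reduced words starting with $x$. Since $x\notin T$, it belongs to $\langle M,e_{M_T}\rangle$.

For a Haar unitary $u\in M_x$, the projections $u^k(1-E)u^{-k}$ are pairwise orthogonal. Hence $\varphi(1-E)=0$. For a Haar unitary $u'\in M_{x'}$ we have $u'Eu'^*\le1-E$. Hence $\varphi(E)=0$, a contradiction. ∎

### 2.3. Free absorption

We use the following result [Sh26, Lemma 5.1]. Let $u,v$ be free Haar unitaries, and let $(s_j)$ be a countable semicircular family free from them. Then there is a unitary $U\in C^*(u,v,s_j)$ such that $UuU^*$ and $v$ are free Haar unitaries generating this C\*-algebra.

Take $u\in M_1$ and $v\in M_2$, where $M_1,M_2$ are diffuse tracial algebras. Since
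$$M_1*M_2*L(\mathbb F_\infty)=M_1*_{W^*(u)}W^*(u,v,s_j)*_{W^*(v)}M_2,$$
we obtain
$$M_1*M_2*L(\mathbb F_\infty)=UM_1U^**M_2. \tag{2.2}$$

## 3. Locating the vertex algebras: Proof of Theorem A

From now on, $P$ is a II$_1$ factor with projections $p+q=1$ such that $pPp=M:=M_\Gamma$ and $qPq=N:=N_\Lambda$. Thus $t=\tau(q)/\tau(p)$. In this section we work in the Setting of the introduction, and every statement also holds with $M$ and $N$ exchanged.

Let $v\in\Gamma$ and let $z\in Z_{\{v\}}=\mathcal Z(M_v)$ be a nonzero projection. Call $(v,z)$ *homogeneous* if $M_vz$ has a hull $A\subset\Lambda$ and $M_{\mathrm{lk}(v)}z$ has a hull $B\subset\Lambda$. By Theorem 2.1(b), $p$ is a finite sum of such projections. Shrinking $z$ changes neither $A$ nor $B$.

Fix a homogeneous pair and put $Q=M_{\mathrm{st}(v)}z$. The sets $A,B$ are nonempty by diffuseness. Theorem 2.1(c) gives $Q\preceq N_{\hat A}$ and $Q\preceq N_{\hat B}$. In particular, $A\subset\hat B$.

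**Lemma 3.1.**

1. *$N_{B^\perp}\prec M_vz$ and $A\setminus B=B^\perp$.*
2. *If $T\ne\emptyset$ and $N_T\prec M_vz$, then $N_{\hat T}\prec Q$.*
3. *If $Q\prec Q_1\preceq M_{\mathrm{st}(v)}$, then $Q_1\prec Q$.*
4. *If $N_A\prec Q$, then every vertex of $A\cap B$ is a cone point of $A$.*

*Proof.* (1) Take relative commutants in $M_{\mathrm{lk}(v)}z\prec N_B$ to get $N_{B^\perp}\prec M_vz$. Since $M_vz\preceq N_A$, this gives $B^\perp\subset A$. We also have $A\subset\hat B$.

(2) There is a nonzero $y\in Z_T$ with $N_Ty\preceq M_vz$. This piece has hull $\{v\}$, so Theorem 2.1(c) applies.

(3) Otherwise $Q_1\preceq M_{\mathrm{st}(v)}(p-z)$. Then $Q\prec M_{\mathrm{st}(v)}(p-z)$, contrary to (2.1).

(4) Suppose that $x\in A\cap B$ and $x'\in A\setminus\mathrm{st}(x)$. Then $x'\in\hat B\setminus B^\perp=B$. By Theorem 2.1(f), $Q$ is amenable relative to $N_{\mathrm{lk}(x)}$. Hence so is a piece of $N_A$, which contradicts Lemma 2.2. ∎

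**Lemma 3.2.** *Suppose that $A$ has no cone point. Then $A=B^\perp$, the set $A$ is collapsible, $Z_A=\mathbb Cq$, and $N_A\preceq M_vz$.*

*Proof.* We first show that $B^\perp\ne\emptyset$. Assume the contrary, so that $A\subset B$.

Since $A$ has no cone point, $Z_A=\mathcal Z(N_{A^\perp})$. Choose a projection $y\in Z_A$ such that $N_{A^\perp}y$ has a hull $S\subset\Gamma$ and $M_vz\prec N_Ay$. After shrinking $z$, we have $M_vz\preceq N_Ay$, and hence $Q\preceq N_{\hat A}y$. Taking relative commutants gives $N_{A^\perp}y\prec Q$, so $S\subset\mathrm{st}(v)$.

Choose a homomorphism $\psi:Q\to f(\mathbb M_n\otimes N_{\hat A}y)f$ implemented by a nonzero intertwiner, with $f$ as small as possible. By [Va08, Remark 3.8], if $Q_0\subset Q$ and $\psi(Q_0)\prec N_T$ inside $\mathbb M_n\otimes N_{\hat A}$, then $Q_0\prec N_T$. Therefore Theorem 2.1(f) applies, in the graph product $N_{\hat A}$, to $\psi(M_vz)$ and $\psi(M_{\mathrm{lk}(v)}z)$ with $D=A$.

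It shows that $\psi(Q)$ is amenable relative to $N_{A^\perp}$ inside $\mathbb M_n\otimes N_{\hat A}$. Since $y$ is central there, $\psi(Q)$ is amenable relative to $N_{A^\perp}y$. As $Q\prec\psi(Q)$ and $N_{A^\perp}y\preceq M_S$, a piece of $Q$ is amenable relative to $M_S$. Lemma 2.2 now gives $\mathrm{lk}(v)\subset S$.

Thus $\hat S=\mathrm{st}(v)$, and Theorem 2.1(c) gives $N_{\hat A}y\preceq M_{\mathrm{st}(v)}$. By Lemma 3.1(3), $N_{\hat A}y\prec Q$. This contradicts Lemma 3.1(4), and proves that $B^\perp\ne\emptyset$.

Now $A\subset\hat B\subset\widehat{B^\perp}$, so parts (1) and (2) of Lemma 3.1 give $N_A\prec Q$. By part (4), $A\cap B=\emptyset$. Hence $A=B^\perp$ and $N_A\prec M_vz$.

For $x\in A$, part (2) gives $N_{\mathrm{st}(x)}\prec Q\preceq N_{\hat A}$. Hence $\mathrm{st}(x)\subset\hat A$, and $A$ is collapsible.

A cone point $w$ of $\hat A$ would lie in $A^\perp$ and satisfy $\mathrm{st}(x)\subset\mathrm{st}(w)$, which is impossible. So $Z_A=\mathbb Cq$, and $N_A\prec M_vz$ improves to $N_A\preceq M_vz$. ∎

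**Lemma 3.3.** *Suppose that $A$ has a cone point $w$. Then $A=\{w\}$, and one of the following holds.*

1. *$N_wy\preceq M_vz$ for some nonzero $y\in\mathcal Z(N_w)$.*
2. *There is a collapsible $S\ni v$ with $|S|\ge2$, $M_S\preceq N_w$, and $N_wy\preceq M_S$ for some nonzero $y\in\mathcal Z(N_w)$.*

*Proof.* We have $Q\preceq N_{\hat A}\subset N_{\mathrm{st}(w)}$. We first claim that
$$N_{\mathrm{st}(w)}\prec Q\quad\Longrightarrow\quad A=\{w\}. \tag{3.1}$$
Under this assumption $\hat A=\mathrm{st}(w)$, so $w$ is the only cone point of $A$. By parts (4) and (1) of Lemma 3.1, any $x\in A\setminus\{w\}$ lies in $B^\perp$. Parts (1) and (2) then give $N_{\mathrm{st}(x)}\prec Q\preceq N_{\mathrm{st}(w)}$. This contradicts transvection-freeness and proves (3.1).

Choose a homogeneous pair $(w,y)$ with $Q\prec N_{\mathrm{st}(w)}y$, and let $S$ be the hull of $N_wy$. Then $N_{\mathrm{st}(w)}y\preceq M_{\hat S}$, so $\mathrm{st}(v)\subset\hat S$.

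**Case 1.** *$S$ has a cone point $v'$.* Then $\mathrm{st}(v)\subset\mathrm{st}(v')$, so $v'=v$. Lemma 3.1(3) gives $N_{\mathrm{st}(w)}y\prec Q$. Applying (3.1) on both sides, we get $A=\{w\}$ and $S=\{v\}$. After shrinking $y$, we have $N_wy\preceq Q$ and $N_wy\preceq M_v$. Theorem 2.1(d) yields alternative (1).

**Case 2.** *$S$ has no cone point.* By Lemma 3.2, $S$ is collapsible, $Z_S=\mathbb Cp$, and $M_S\preceq N_wy'$ for every nonzero projection $y'\le y$ in $\mathcal Z(N_w)$. If $y'\ne y$, then $N_w(y-y')\preceq M_S\preceq N_wy'$, contrary to (2.1). So $y$ is minimal in $\mathcal Z(N_w)$.

Taking relative commutants in $N_wy\prec M_S$ therefore gives $M_{S^\perp}\prec N_{\mathrm{lk}(w)}$. Since $Z_{S^\perp}\subset Z_S=\mathbb Cp$, we get $M_{S^\perp}\preceq N_{\mathrm{lk}(w)}$. As $w\in A$, it follows that $v\notin S^\perp$. Hence $v\in S$, and alternative (2) holds. ∎

**Proof of Theorem A.** By Lemmas 3.2 and 3.3, the hull $A$ of a homogeneous pair $(v,z)$ is either a single vertex or satisfies $Z_A=\mathbb Cq$. In both cases $A$ is collapsible and $A=A^{\perp\perp}$. Moreover, either Lemma 3.3(2) holds, or
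$$N_Ay\preceq M_vz\quad\text{for some nonzero }y\in Z_A. \tag{3.2}$$

*Step 1: every $M_v$ has a hull.* This is clear if Lemma 3.3(2) holds for some $(v,z)$. Otherwise, let $(v,z_1)$ and $(v,z_2)$ be homogeneous, with hulls $A_1,A_2$ and projections $y_1,y_2$ as in (3.2).

Let $x\in A_1^\perp$, let $(x,y)$ be homogeneous, and let $S$ be the hull of $N_xy$. Either $y_1=q$, or $y_1$ is central in a vertex algebra adjacent to $x$. In both cases $yy_1\neq0$. Theorem 2.1(c) gives $N_xyy_1\preceq M_{\mathrm{st}(v)}z_1$, so $S\subset\mathrm{st}(v)$.

We claim that $v\notin S$. If $S=\{v\}$, then Theorem 2.1(d) gives $N_xyy_1\preceq M_vz_1\preceq N_{A_1}$. If $v\in S$ and $|S|\geq2$, then Lemma 3.2 gives $M_v\preceq N_x$. Both contradict $x\notin A_1$.

Thus $S\subset\mathrm{lk}(v)$, for every choice of $y$. In particular $N_x\not\prec M_v$, so $x\notin A_2$.

Next, $M_Sz_2\preceq N_{\hat A_2}$. The largest projection $e$ with $M_Se\preceq N_{\hat A_2}$ dominates $z_2$ and lies in $Z_S\subset M_{\mathrm{lk}(v)}$. Since $z_2\in M_v$, this forces $e=p$. Hence $N_xy\preceq N_{\hat A_2}$, and so $x\in A_2^\perp$.

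We have shown that $A_1^\perp\subset A_2^\perp$. By symmetry, $A_1=A_1^{\perp\perp}=A_2^{\perp\perp}=A_2$.

*Step 2: the partitions.* Call $(S,A)$ a *block* if $S$ and $A$ are collapsible, one of them is a single vertex, and $M_S\preceq N_A\preceq M_S$. Since every $N_w$ also has a hull, both (3.2) and Lemma 3.3(2) produce a block containing $v$. By symmetry, every $w\in\Lambda$ lies in a block.

In a block, $A$ is the hull of $M_v$ for each $v\in S$, and $S$ is the hull of $N_w$ for each $w\in A$. So two blocks that share a vertex are equal, and the blocks $(S_i,A_i)$ partition both graphs.

If $S_j\subset S_i^\perp$, then $N_{A_j}\preceq M_{S_j}\preceq N_{\hat A_i}$, so $A_j\subset A_i^\perp$. By symmetry, the two quotient graphs coincide. Call this graph $\Upsilon$. It has at least two vertices because $\Gamma$ and $\Lambda$ do.

Suppose that $\mathrm{lk}(i)\subset\mathrm{st}(j)$ in $\Upsilon$, with $i\ne j$. If $i,j$ are not adjacent, choose the graph in which block $i$ is a single vertex. If they are adjacent, choose the graph in which block $j$ is a single vertex. In that graph, any $a$ in block $i$ and $b$ in block $j$ satisfy $\mathrm{lk}(a)\subset\mathrm{st}(b)$. This is a contradiction, so $\Upsilon$ is transvection-free.

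In particular, $\Upsilon$ has no isolated vertex. So each $S_i$ and $A_i$ is a proper collapsible subgraph of a connected component, which settles the strongly reduced case. If all vertex algebras are amenable, then so are $M_{S_i}$ and $N_{A_i}$. By Lemma 2.2, $S_i$ and $A_i$ are then collapsible cliques, hence single vertices. ∎

## 4. From strong intertwining to stable isomorphism

**Notation 4.1.** We keep $P,p,q$ and assume that $\Lambda=\Gamma$ and $M_v\preceq N_v\preceq M_v$ for every $v$. The vertex algebras are diffuse. In §4.1 the finite graph $\Gamma$ is arbitrary. Square brackets denote weakly closed linear spans.

### 4.1. Bridges

Call $S\subset\Gamma$ *matched* if $M_S\preceq N_S\preceq M_S$. By Theorem 2.1(b), intersections of matched sets are matched. If $S$ is matched, then $M_S$ has hull $S$ with respect to $N$, and conversely with $M$ and $N$ exchanged.

A *bridge of type $S$* is a von Neumann subalgebra $\mathcal L\subset P$ containing $p$ and $q$, in which both have central support $1$, such that $p\mathcal Lp=M_S$ and $q\mathcal Lq=N_S$. The type of a bridge is matched. Two bridges *meet* if they contain a common bridge.

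**Lemma 4.2.** *Let $S\ne\emptyset$ be matched. Let $X$ be the weak closure of the set of $x\in pPq$ such that $M_Sx\subset\sum_{i=1}^kx_iN_{\hat S}$ for some $x_i$. Then $\mathcal L_S=M_{\hat S}+X+X^*+N_{\hat S}$ is a bridge of type $\hat S$. Exchanging $M$ and $N$ produces the same bridge.*

*Proof.* The space $X$ is an $M_{\hat S}$-$N_{\hat S}$-bimodule. Consider partial isometries $\xi\in ePf$ satisfying $a\xi=\xi\psi(a)$, where $\psi:eM_Se\to fN_Sf$ is a homomorphism whose range does not intertwine, inside $N_S$, into $N_T$ for any $T\subsetneq S$. By [HI25, Proposition 2.4(6)], every piece of $M_S$ admits a nonzero such $\xi$.

These elements generate a sub-bimodule $X_0\subset X$ with left support $p$. Theorem 2.1(e) gives $\xi^*X\subset N_{\hat S}$, so $X_0^*X\subset N_{\hat S}$. Since $p\in[X_0X_0^*]$, it follows that $X=X_0$ and $X^*X\subset N_{\hat S}$.

Define $Y\subset qPp$ symmetrically. It has left support $q$ and satisfies $Y^*Y\subset M_{\hat S}$. It is generated by elements $\eta$ with $N_S\eta\subset\sum_i\eta_iM_S$, so Theorem 2.1(e) gives $YX\subset N_{\hat S}$. Hence $Y\subset[YXX^*]\subset X^*$. By symmetry $Y=X^*$, and the lemma follows. ∎

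We write $\mathcal L_v$ for $\mathcal L_{\{v\}}$. It has type $\mathrm{st}(v)$.

**Lemma 4.3.**

1. *If bridges $\mathcal L,\mathcal L'$ of types $S,S'$ meet, then $\mathcal L\cap\mathcal L'$ and $\mathcal L\vee\mathcal L'$ are bridges of types $S\cap S'$ and $S\cup S'$. The expectations onto $\mathcal L$ and $\mathcal L'$ commute.*
2. *Let $\mathcal L$ be a bridge of type $S$, and let $\emptyset\ne T\subset S$ be matched. Then $M_T$ and $N_T$ strongly intertwine into each other inside $\mathcal L$, and $\mathcal L\cap\mathcal L_T$ is a bridge of type $S\cap\hat T$. In particular, $\mathcal L_T\subset\mathcal L$ if $\hat T\subset S$.*
3. *If $C\ne\emptyset$ is connected, then $\mathcal L^C=\bigvee_{c\in C}\mathcal L_c$ is a bridge of type $\bar C$.*

*Proof.* (1) Let $X_0$ be the $(p,q)$-corner of a common bridge. Then $p\mathcal Lq=[X_0N_S]=[M_SX_0]$, and likewise for $\mathcal L'$. Hence $[X_0N_{S\cup S'}]=[M_{S\cup S'}X_0]$, which gives the assertion on $\mathcal L\vee\mathcal L'$. The assertion on the intersection is immediate. Finally, $pPq=[X_0N]$ and $E_{\mathcal L}(xn)=xE_{N_S}(n)$ for $x\in X_0$ and $n\in N$. So the expectations commute.

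(2) Suppose that a piece of $M_T$ does not intertwine into $N_T$ inside $\mathcal L$. It then has a net of unitaries with $\|E_{N_T}(a^*u_nb)\|_2\to0$ for all $a,b\in p\mathcal Lq$. Apply Theorem 2.1(h) to $a^*u_nb\in N_S$. Since $pPq=[p\mathcal Lq\,N]$, the same convergence holds for all $a,b\in pPq$. This contradicts $M_T\preceq N_T$.

So the intertwiners lying in $\mathcal L$ have left support $p$, and they belong to $\mathcal L_T$. The symmetric argument treats $q$.

(3) If $c,c'$ are adjacent, then $T=\mathrm{st}(c)\cap\mathrm{st}(c')$ is matched and $\hat T=T$. By (2), $\mathcal L_c$ and $\mathcal L_{c'}$ both contain $\mathcal L_T$. Now apply (1) repeatedly. ∎

### 4.2. Proof of the direct implication in Theorem B

Assume from now on that $\Gamma$ is transvection-free, with at least two vertices. The next lemma adapts an argument of Ozawa and Popa [OP04, Proposition 12] to algebras with center.

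Given a homomorphism $\psi:eM_ve\to fN_vf$, a *$\psi$-vector* is an element $\xi\in eL^2(P)f$ with $a\xi=\xi\psi(a)$ for all $a\in eM_ve$.

**Lemma 4.4.** *For each $v$ there are projections $e\in M_v$ and $f\in N_v$ of full central support, and an isomorphism $\psi_v:eM_ve\to fN_vf$, such that every $M_v$-$N_v$-sub-bimodule of $pL^2(\mathcal L_v)q$ is generated by its $\psi_v$-vectors.*

*Proof.* Write $\ell=\mathrm{lk}(v)$ and $Z=\mathcal Z(\mathcal L_v)$. Since $M_\ell$ and $N_\ell$ are II$_1$ factors, $Zp=\mathcal Z(M_v)$ and $Zq=\mathcal Z(N_v)$.

Under any nonzero projection of $Z$, we can find a homomorphism $\psi:eM_ve\to fN_vf$ and a nonzero partial isometry $\xi\in\mathcal L_v$ that is a $\psi$-vector. Put $D=\psi(eM_ve)'\cap fN_vf$. Then
$$\xi\xi^*\in Ze\bar\otimes M_\ell,\qquad \xi^*\xi\in D\bar\otimes N_\ell.$$
The projection $\xi^*\xi$ dominates a projection equivalent to $r\otimes f'$, with $r\in\mathcal Z(D)$ and $f'\in N_\ell$ nonzero. After cutting $\psi$ by $r$ and modifying $\xi$, we may assume that $\xi^*\xi=f\otimes f'$.

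The algebra $\xi\xi^*M_{\mathrm{st}(v)}\xi\xi^*$ is generated by $eM_ve\,\xi\xi^*$ and its relative commutant, which has center $Z\xi\xi^*$. Conjugating by $\xi$ gives
$$fN_vf=\psi(eM_ve)\vee D,\qquad\mathcal Z(D)=Zf=\psi(Ze).$$

We claim that $D$ has a nonzero abelian projection. The algebra $\xi D\xi^*$ lies in $Zp\bar\otimes M_\ell$. It intertwines into $M_v$ inside $M_{\mathrm{st}(v)}$, because $N_v\preceq M_v$ inside $\mathcal L_v$. For $u\in Zp\bar\otimes M_\ell$ we have
$$E_{M_v}\big((a\otimes b)u(a'\otimes b')\big)=aE_{Zp}(bub')a'.$$
So $\xi D\xi^*$ intertwines into the abelian algebra $Zp$, which proves the claim.

Cutting $\psi$ by such a projection makes it onto. Cutting further by the central support of $\xi$ makes it injective. A maximality argument over $Z$ now produces $\psi_v$, together with a $\psi_v$-vector $\xi$ of central support $1$.

All elements of $M_\ell\xi N_\ell$ are $\psi_v$-vectors. The $M_v$-$N_v$-bimodule they generate is an $M_{\mathrm{st}(v)}$-$N_{\mathrm{st}(v)}$-bimodule of full central support, so it equals $pL^2(\mathcal L_v)q$. Projecting orthogonally gives the statement for sub-bimodules. ∎

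**Proposition 4.5.** *There are $t_v>0$ with $\tau_{N_v}\circ\psi_v=t_v^{-1}\tau_{M_v}$. If $S\ne\emptyset$ is the type of a bridge, then $\prod_{v\in\Delta}t_v=t$ for every maximal clique $\Delta$ of $S$.*

*Proof.* Let $\mathcal L$ be a bridge of type $S$. The set $\Delta=S\cap\bigcap_{v\in\Delta}\mathrm{st}(v)$ is matched. By Lemma 4.3(2), $\mathcal L'=\mathcal L\cap\mathcal L_\Delta$ is a bridge of type $\Delta$, contained in $\mathcal L_v$ for every $v\in\Delta$.

The $\psi_v$-vectors in $pL^2(\mathcal L')q$ form an $M_w$-$N_w$-bimodule for each $w\in\Delta\setminus\{v\}$. Apply Lemma 4.4 successively at the vertices of $\Delta$. We find that $pL^2(\mathcal L')q$ is generated by vectors intertwining $\psi=\bigotimes_{v\in\Delta}\psi_v$.

Such vectors have central supports in the domain and range of $\psi$. Patching their polar parts gives a partial isometry $\xi$ with $\psi(a)=\xi^*a\xi$ on the whole domain. Hence $\tau_N\circ\psi=t^{-1}\tau_M$. Since the traces are product traces, each $\psi_v$ scales the trace by a constant $t_v^{-1}$, and $\prod_{v\in\Delta}t_v=t$. Taking $\mathcal L=P$ defines $t_v$ for every $v$. ∎

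By Theorem A, we may assume Notation 4.1 in Theorem B. Lemma 4.4 and Proposition 4.5 show that $N_v$ is an amplification of $M_v$ of size $t_v$, and that $\mu[\Gamma]=\log t$.

*Proof of (B1).* Suppose that $T^\perp\neq\emptyset$. The matched set $S=\bigcap_{v\in T}\mathrm{st}(v)$ is the join of $T^\perp$ with the cone points of $T$. So $T^\perp$ is a join factor of $\hat S$, which is the type of a bridge. Proposition 4.5 gives (B1).

*Proof of (B2).* Let $B=\partial C$, and suppose that $B^\perp\cap C=\emptyset$ and $v\in B^\perp$. Then $B=\bar C\cap\mathrm{st}(v)$ is matched. It is nonempty, since otherwise $B^\perp=\Gamma$. The bridges $\mathcal L^C\cap\mathcal L_B$ and $\mathcal L_B$ have types $B$ and $B\cup B^\perp$. Proposition 4.5 gives $\mu[B^\perp]=0$.

*Pinned vertices.* Suppose that $B^\perp\subset\mathrm{st}(v)$, where $B=\partial C$ for a component $C$ of $\Gamma\setminus\mathrm{st}(v)$. Then $\mathcal L^C\cap\mathcal L_B$ is a bridge of type $B\subset\mathrm{lk}(v)$ contained in $\mathcal L_v$. Let $\xi$ be a nonzero partial isometry in its $(p,q)$-corner. For $z\in\mathcal Z(\mathcal L_v)$,
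$$\tau_M(zp)\,\tau(\xi\xi^*)=\tau(z\xi\xi^*)=\tau(z\xi^*\xi)=\tau_N(zq)\,\tau(\xi^*\xi).$$
So the identification of $\mathcal Z(M_v)$ with $\mathcal Z(N_v)$ preserves the traces. This says exactly that the amplification is scalar. ∎

## 5. From stable isomorphism to unitary conjugacy: Proof of Theorem C

**Lemma 5.1** (Helly property). *If finitely many bridges meet pairwise, their intersection is a bridge.*

*Proof.* By induction, it suffices to treat three bridges $\mathcal L_1,\mathcal L_2,\mathcal L_3$, of types $S_1,S_2,S_3$. Their expectations $E_i$ commute by Lemma 4.3(1), so $E_1E_2E_3$ is the expectation onto $\mathcal L=\bigcap_i\mathcal L_i$.

Put $X_{ij}=p(\mathcal L_i\cap\mathcal L_j)q$. Let $z\in p\mathcal Lp$ be the complement in $p$ of the left support of $p\mathcal Lq$. Take $a\in X_{13}$ and $b\in X_{23}$. Then $a^*zb\in N_{S_3}$.

Since $a\in[X_{12}N_{S_1}]$ and $zb\in[X_{12}N_{S_2}]$, we also have $a^*zb\in\overline{\mathrm{sp}}\,N_{S_1}N_{S_2}$. By Theorem 2.1(g),
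$$a^*zb\in\overline{\mathrm{sp}}\,N_{S_1\cap S_3}N_{S_2\cap S_3}.$$
On the other hand, for $n_i\in N_{S_i\cap S_3}$,
$$\langle a^*zb,n_1n_2\rangle=\langle zbn_2^*,an_1\rangle=\langle zE_1E_2E_3(bn_2^*),an_1\rangle=0.$$
Thus $X_{13}^*zX_{23}=0$, which forces $z=0$. The same argument applies to $q$. ∎

**Lemma 5.2.** *On a triangle-free transvection-free graph with at least two vertices, every balanced function vanishes.*

*Proof.* Fix a connected component. Among the pairs $(v,C)$ inside it, where $C$ is a component of $\Gamma\setminus\mathrm{st}(v)$, choose one with $C$ minimal. Let $c\in C$, and let $C'$ be the component of $\Gamma\setminus\mathrm{st}(c)$ containing $v$.

We claim that $\partial C'=\mathrm{lk}(c)$. Let $x\in\mathrm{lk}(c)$. If $x\in\mathrm{lk}(v)$, then $x\in\partial C'$. Otherwise $x\in C$, and $x$ has a neighbour $y\notin\mathrm{st}(c)$. If $y\notin C'$, its component in $\Gamma\setminus\mathrm{st}(c)$ avoids $\mathrm{st}(v)$, and so lies in $C\setminus\{c\}$. This contradicts minimality and proves the claim.

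By (B2), $\mu(c)=0$ for every $c\in C$. Transvection-freeness gives $|C|\ge2$, so $C$ contains an edge. All edges are maximal cliques, so they all have weight $0$. By connectedness, $\mu$ vanishes on the chosen component. ∎

**Proof of Theorem C.** (1) Suppose that $v\in S_i$ and $|S_i|\geq2$. Then $S_i\setminus\mathrm{st}(v)$ is nonempty by transvection-freeness, and it is a union of components of $\Gamma\setminus\mathrm{st}(v)$. Hence $\hat S_i=\Gamma$, and $i$ is a cone point of $\Upsilon$, which is impossible. After collapsing $\Lambda$, we are therefore in Notation 4.1.

For each $v$, the set $C=\Gamma\setminus\mathrm{st}(v)$ is connected, and $\bar C=\Gamma\setminus\{v\}$ by transvection-freeness. Lemma 4.3(3) gives a bridge of type $\Gamma\setminus\{v\}$.

For $v\ne v'$, the set $T=\Gamma\setminus\{v,v'\}$ is matched, and $T^\perp=\emptyset$, again by transvection-freeness. So the two corresponding bridges contain $\mathcal L_T$. By Lemma 5.1, all these bridges contain a common bridge of type $\emptyset$, which is a copy of $\mathbb M_2(\mathbb C)$.

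Hence $t=1$, and one partial isometry from $p$ to $q$ conjugates $M_{\Gamma\setminus\{v\}}$ onto $N_{\Gamma\setminus\{v\}}$ for all $v$. Taking intersections gives (1).

(2) and (3). We work over $\Upsilon$. In case (2), $\Upsilon$ is triangle-free, so Lemma 5.2 gives $t=t_v=1$. In case (3), $\Upsilon=\Gamma=\Lambda$ and the projections in Lemma 4.4 are the units, so again $t=t_v=1$.

When the vertex algebras are factors or abelian, the bimodule defined by $\psi_v$ therefore comes from a trace-preserving isomorphism $\psi:M_v\to N_v$. In the algebra $\{a+\psi(a):a\in M_v\}'\cap\mathcal L_v$, the projections $p,q$ have central support $1$ by Lemma 4.4. Its center is $\mathcal Z(\mathcal L_v)$, on which $\tau(\cdot\,p)=\tau(\cdot\,q)$. So $p$ and $q$ are equivalent in this algebra, which gives the required unitary. ∎

## 6. Realizing balanced weights: Proof of the converse in Theorem B

### 6.1. Gluing equivalences

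An *equivalence* between tracial algebras $M_0,N_0$ is a tracial algebra $\mathcal K$ with projections $p+q=1$ of central support $1$, whose corners with their normalized traces are $M_0$ and $N_0$. Its *dimension* is $\tau(q)/\tau(p)$. Giving $\mathcal K$ is the same as realizing $N_0$ as an amplification of $M_0$ of this size. For factors, an equivalence of dimension $1$ comes from an isomorphism.

We say that $\mathcal K$ *contains* $\mathcal K_0$ if its bimodule $pL^2(\mathcal K)q$ contains that of $\mathcal K_0$. It contains $\mathcal K_0$ *as a bridge* if there is a unital inclusion $\mathcal K_0\subset\mathcal K$ extending the inclusions of the corners.

Tensoring bimodules defines $\mathcal K_1\otimes\mathcal K_2$, and dimensions multiply. If $\mathcal K_1$ and $\mathcal K_2$ contain $\mathcal K_0$ as a bridge, then $\mathcal K_1*_{\mathcal K_0}\mathcal K_2$ is an equivalence between the amalgamated free products of the corners. This holds because $p$ and $q$ have central support $1$ in $\mathcal K_0$.

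The following lemma combines (2.2) with a form of the compression formula of Dykema and Rădulescu [DR00].

**Lemma 6.1.** *Let $\mathcal K_1,\mathcal K_2$ be equivalences of the same dimension between diffuse algebras $M_i$ and $N_i$. Then some equivalence between $M_1*M_2$ and $N_1*N_2$ contains both as bridges.*

*Proof.* Put $\mathcal K=\mathcal K_1\oplus\mathcal K_2$ with equal weights, and consider the factor $\mathcal G=\mathcal K*L(\mathbb F_\infty)$. It is generated by $\mathcal K$ and the $\mathcal K$-valued semicircular system [Sh99] of the symmetric bimodule $\mathcal H\otimes\overline{\mathcal H}$, where $\mathcal H=L^2(\mathcal K)\otimes\ell^2$.

Let $e\in\mathcal K$ have central support $1$. Compressing the Fock space shows that $e\mathcal Ge$ is generated by $e\mathcal Ke$ and the semicircular system of $e\mathcal H\otimes\overline{e\mathcal H}$. Since $e\mathcal H\cong L^2(e\mathcal Ke)\otimes\ell^2$ as a left module, we get $e\mathcal Ge=e\mathcal Ke*L(\mathbb F_\infty)$.

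Take $e=p_1+p_2$ and $D=\mathbb Cp_1+\mathbb Cp_2$. We have $D*L(\mathbb F_\infty)\cong\mathbb M_2\otimes L(\mathbb F_\infty)$, with $D$ the diagonal [Dy93]. Hence
$$e\mathcal Ge=(M_1\oplus M_2)*_D(\mathbb M_2\otimes L(\mathbb F_\infty)).$$
The $p_1$-corner of this algebra is $M_1*e_{12}M_2e_{21}*L(\mathbb F_\infty)$. By (2.2), $p_1\mathcal Gp_1=M_1*uM_2u^*$ for some partial isometry $u$ from $p_2$ to $p_1$.

Likewise, $q_1\mathcal Gq_1=N_1*u'N_2u'^*$ for some $u'$ from $q_2$ to $q_1$. The corner of $\mathcal G$ by $p_1+q_1$ contains $\mathcal K_1$ and $(u+u')\mathcal K_2(u+u')^*$, as required. ∎

**Lemma 6.2.** *Assume Notation 4.1, with $\Gamma$ arbitrary and all vertex algebras II$_1$ factors. For every matched $T$, the equivalence $P$ contains an equivalence $\mathcal K_T$ between $M_T$ and $N_T$, unique up to isomorphism. If $T\subset S$ are matched, then $T^\perp\cap S$ is matched and $\mathcal K_S$ contains $\mathcal K_T\otimes\mathcal K_{T^\perp\cap S}$ as a bridge.*

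Here $\mathcal K_\emptyset=\mathbb M_2(\mathbb C)$.

*Proof.* We use the following result ([OP04, Proposition 12], [HI25, Lemma 2.8]). If a II$_1$ factor has two tensor decompositions whose first factors intertwine into each other, then they agree up to amplification and unitary conjugacy.

For $T\ne\emptyset$, this gives $\mathcal L_T\cong\mathcal K_T\otimes\mathcal K_{T^\perp}$. Any equivalence between $M_T$ and $N_T$ contained in $P$ is spanned by intertwiners. It is therefore contained in $\mathcal L_T$, whose bimodule is a multiple of the irreducible bimodule of $\mathcal K_T$. This proves uniqueness.

If $T\subset S$, then $\mathcal L_S$ contains $\mathcal K_T$ by Lemma 4.3(2). Since the bimodule of $\mathcal L_S$ is a multiple of that of $\mathcal K_S$, the latter also contains $\mathcal K_T$. Now apply the first paragraph inside $\mathcal K_S$. ∎

**Lemma 6.3.** *Let $\Gamma=S_1\cup S_2$ and $T=S_1\cap S_2$, with no edges between $S_1\setminus T$ and $S_2\setminus T$. Let the vertex algebras be II$_1$ factors. For $i=1,2$, let $\mathcal K_i$ be an equivalence between $M_{S_i}$ and $N_{S_i}$ in which all vertices are matched. Suppose that $\mathcal K_1,\mathcal K_2$ have the same dimension and contain the same equivalence $\mathcal K_T$ between $M_T$ and $N_T$. Then some equivalence between $M_\Gamma$ and $N_\Gamma$ contains both as bridges.*

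*Proof.* Put $U_i=T^\perp\cap S_i$. By Lemma 6.2, $\mathcal K_i$ contains $\mathcal K_T\otimes\mathcal K_{U_i}$ as a bridge. So $\mathcal K_{U_1}$ and $\mathcal K_{U_2}$ have the same dimension.

If one $U_i$ is empty, this dimension is $1$. Then both $\mathcal K_i$ contain $\mathcal K_T$ as a bridge, and we amalgamate over it.

Otherwise, Lemma 6.1 provides $\mathcal K_{U_1\cup U_2}$. We amalgamate $\mathcal K_1$, $\mathcal K_T\otimes\mathcal K_{U_1\cup U_2}$ and $\mathcal K_2$ according to
$$M_\Gamma=M_{S_1}*_{M_{T\cup U_1}}M_{T\cup U_1\cup U_2}*_{M_{T\cup U_2}}M_{S_2}.\qquad∎$$

### 6.2. A combinatorial lemma

Let $\mu$ be balanced on a finite graph $\Gamma$. Suppose that $\Gamma=E_1\sqcup B\sqcup E_2$, with no edges between $E_1$ and $E_2$. Let $Y_i\subset E_i\cap B^\perp$ be cliques of the same weight $m$, not both empty.

Form $\Gamma'$ by adding a clique $Y^+=Y_1^+\sqcup Y_2^+$, which has one vertex $y^+$ for each $y\in Y_1\cup Y_2$. For $y\in Y_i$, the neighbours of $y^+$ in $\Gamma$ are the vertices of $\mathrm{st}(y)\cup E_{3-i}$. Define $\mu'$ by moving the weight of each $y$ to $y^+$, so that $\mu'(y)=0$.

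The construction is symmetric in the indices $1,2$. In the subgraph $F=E_1\cup B\cup Y^+$, the vertices of $Y_2^+$ are cone points, and $y$ and $y^+$ have the same star for $y\in Y_1$. We call $y$ and $y^+$ *twins*.

**Lemma 6.4.** *The function $\mu'$ is balanced, and $\mu'[\Gamma']=\mu[\Gamma]+m$.*

*Proof.* We write $T^*$ for the set of common neighbours of $T$ in $\Gamma'$. The symbols $\perp$ and $\partial$ refer to $\Gamma$.

*Condition (B1).* First let $T\subset B$. Then $T^*=T^\perp\cup Y^+$ and $T^\perp\supset Y_1\cup Y_2$. A clique inside $B\cup Y^+$ can be extended by a vertex of $Y_1\cup Y_2$. So a maximal clique of $T^*$ meets $E_1$ or $E_2$, say $E_1$. It then consists of a maximal clique of $T^\perp$, the twins of its vertices in $Y_1$, and $Y_2^+$. Hence
$$\mu'[T^*]=\mu[T^\perp]+m\qquad(T\subset B). \tag{6.1}$$
For $T=\emptyset$, this is the stated formula.

Next, let $T\subset\Gamma$ meet $E_1$. Then $T^*\subset F$ consists of $T^\perp$, the twins of the vertices of $T^\perp\cap Y_1$, and some cone points of $T^*$. So (B1) holds for $T$. The same applies if $T$ meets $E_2$.

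Finally, consider $T\cup W$ with $T\subset\Gamma$ and $W\subset Y^+$. Suppose that $y^+\in W\setminus T^*$, say with $y\in Y_1$. Then $T$ meets $E_1\setminus\mathrm{st}(y)$, so $T^*\subset F\setminus\{y,y^+\}$. Replacing $y^+$ by $y$ therefore does not change $(T\cup W)^*$. We may thus assume that $W\subset T^*$. The maximal cliques of $(T\cup W)^*$ then correspond to the maximal cliques of $T^*$ containing $W$, and (B1) follows.

*Condition (B2).* Let $C'\subset\Gamma'$ be connected, with boundary $B'$ in $\Gamma'$. Suppose that $V=B'^*$ is nonempty and disjoint from $C'$. Then no vertex of $V$ is adjacent to $C'$. Put $T=B'\cap\Gamma$.

**Case 1.** *$T\subset B$.* The sets $Y^+\setminus B'$ and $Y_1\cup Y_2$ lie in $V$. So $C'$ avoids $Y^+$, and it neither meets nor is adjacent to $Y_1\cup Y_2$. In particular it avoids $B$, and we may assume that $C'\subset E_1$.

Then $B'=T\cup Y_2^+$ and $T=\partial C'$. A vertex of $T^\perp\cap C'$ would lie in $V$, so (B2) gives $\mu[T^\perp]=0$. By (6.1), $\mu'[V]=\mu'[T^*]-m=0$.

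**Case 2.** *$T$ meets $E_1$* (the case of $E_2$ is symmetric). Then $V\subset F$ and $C'$ meets $F$. Since the vertices of $Y_2^+$ are cone points of $F$, it follows that $Y_2^+\subset B'$.

Fix $x\in V$ and $y\in Y_1$. We claim that $y\in C'\Leftrightarrow y^+\in C'$ and $y\in B'\Leftrightarrow y^+\in B'$. The twins lie both inside or both outside the star of $x$.

- If both lie outside, neither is in $B'$. Being adjacent, they are both in $C'$ or both outside it.
- If both lie inside, neither is in $C'$. Clearly $y\in B'$ implies $y^+\in B'$. Conversely, a neighbour of $y^+$ in $C'$ is either adjacent to $y$ or lies in $E_2$. In the latter case the connected set $C'$ meets $B\cup Y^+$, so it is again adjacent to $y$.

This proves the claim. Thus $B'=T\cup(T\cap Y_1)^+\cup Y_2^+$. If $T$ also meets $E_2$, symmetry gives $Y^+\subset B'$ and $V=T^\perp$. In either case $V=T^\perp\cup(T^\perp\cap Y_1)^+$. Hence $\mu'[V]=\mu[T^\perp]$ and $T^\perp\cap C'=\emptyset$.

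It remains to find a connected $C_0\subset C'\cap\Gamma$ with $\partial C_0=T$. If $C'\subset\Gamma$, take $C_0=C'$.

Otherwise $C'$ contains twins $y,y^+$ with $y\in Y_1$. Then $x\in E_1$, so $T\subset E_1\cup B$. Let $C_0$ be the component of $C'\cap\Gamma$ containing $y$. It contains $C'\cap(B\cup Y_1)$. It also contains $C'\cap E_1$: follow a path in $C'$ until it first leaves $E_1$, and replace a final vertex in $Y_1^+$ by its twin.

Every vertex of $T\cap B$ is adjacent to $y$. Every vertex of $T\cap E_1$ has a neighbour in $C'\cap F$, and hence, passing to twins, in $C_0$. So $\partial C_0=T$, and (B2) for $\mu$ gives $\mu'[V]=0$. ∎

### 6.3. The construction

**Proposition 6.5.** *Let $\mu$ be balanced on a nonempty finite graph $\Gamma$. There is an equivalence of dimension $e^{\mu[\Gamma]}$ between two copies of $R_\Gamma$ that contains, for every $v$, an equivalence of dimension $e^{\mu(v)}$ between the two vertex algebras at $v$.*

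*Proof.* Call $\Gamma_0\subset\Gamma$ a *base* if every star contains the star of a vertex of $\Gamma_0$. For example, $\Gamma$ is a base. We argue by induction, over all graphs with a chosen base, on
$$\sum_{\mu(x)\ne0}|\Gamma_0\setminus\mathrm{st}(x)|.$$

If every vertex of nonzero weight is a cone point of $\Gamma$, take the tensor product of equivalences at these vertices with the identity on the rest.

Otherwise, consider the pairs $(x,C)$ where $\mu(x)\ne0$ and $C$ is a component of $\Gamma\setminus\mathrm{st}(x)$. Choose one for which $B=\partial C$ is maximal. Put $E_2=C$ and $E_1=\Gamma\setminus\bar C$. Let $D_1$ be the component of $E_1$ containing $x$. Let $Y_1$ and $Y_2$ be the sets of vertices of nonzero weight in $B^\perp\cap D_1$ and $B^\perp\cap C$.

Each $Y_i$ is a clique. Indeed, suppose that $a,b\in Y_i$ are distinct and not adjacent. The component of $\Gamma\setminus\mathrm{st}(a)$ containing $b$ has boundary containing $B$, and hence equal to $B$. It is then a component of $\Gamma\setminus B$ that contains $b$ but not $a$, which is absurd.

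Extending $Y_1$ to a maximal clique of $B^\perp$ adds only vertices of weight $0$. So $Y_1$ has weight $m=\mu[B^\perp]$. The same holds for $Y_2$ if $B^\perp\cap C\ne\emptyset$. If $B^\perp\cap C=\emptyset$, both weights vanish by (B2).

We can thus form $(\Gamma',\mu')$, which is balanced by Lemma 6.4. The set $\Gamma_0$ is still a base. Indeed, an inclusion $\mathrm{st}(u_0)\subset\mathrm{st}(u)$ in $\Gamma$ persists in $\Gamma'$, and the star of $y^+$ contains that of $y$. Moreover, $C$ meets $\Gamma_0$, because $u\in C$ and $\mathrm{st}(u_0)\subset\mathrm{st}(u)$ imply $u_0\in C$. Since $x^+$ is adjacent to all of $C$, the induction parameter decreases. We obtain an equivalence $P'$ for $(\Gamma',\mu')$.

Let $\Gamma^\sharp$ be the graph obtained from $\Gamma$ by giving each $y\in Y_1\cup Y_2$ an adjacent twin $y^+$. For a component $D$ of $\Gamma\setminus B$, put
$$D^\sharp=\bar D\cup(D\cap(Y_1\cup Y_2))^+.$$
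This set spans the same subgraph in $\Gamma^\sharp$ and in $\Gamma'$.

If $D\subset E_i$, the closed neighbourhood of $D$ in $\Gamma'$ is the join of $D^\sharp$ and $Y_{3-i}^+$. By Lemma 4.3(3), it is the type of a bridge in $P'$. Split off the vertices of $Y_{3-i}^+$ using Lemma 6.2. We find that $D^\sharp$ is matched and that $\mathcal K_{D^\sharp}$ has dimension $e^{\mu'[\Gamma']-m}=e^{\mu[\Gamma]}$.

For $D\ne D_1$, the set $D^\sharp\cap D_1^\sharp=\partial D$ is matched. So both $\mathcal K_{D^\sharp}$ and $\mathcal K_{D_1^\sharp}$ contain $\mathcal K_{\partial D}$. Starting from $D_1^\sharp$, attach the other sets $D^\sharp$ one at a time using Lemma 6.3. This gives an equivalence over $\Gamma^\sharp$ with the required dimensions.

By Lemma 6.2, it contains $\mathcal K_y\otimes\mathcal K_{y^+}$, which has dimension $e^{\mu(y)}$. Since $R\bar\otimes R\cong R$, collapsing the pairs of twins completes the induction. ∎

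**Proof of the converse in Theorem B.** Identify $\Lambda$ with $\Gamma$ through $\alpha$.

*Step 1: scalar amplifications.* We show that $M_\Gamma^t$ is isomorphic to the graph product of the scalar amplifications $M_v^{t_v}$. This is trivial if all $t_v$ equal $1$. Otherwise each $M_v$ is of type II$_1$ and contains a unital copy of $R$.

Start with the equivalence $P$ of Proposition 6.5, and enlarge the vertex algebras one at a time. When $v$ is treated, its two vertex algebras are still copies of $R$. The link algebras are factors by transvection-freeness. So $\mathcal L_v\cong\mathcal K_v\otimes\mathcal K_{\mathrm{lk}(v)}$, as in Lemma 6.2.

The equivalence $\mathcal K_v$ is given by a projection of trace $t_v$ in $R\bar\otimes\mathbb B(\ell^2)$. The same projection defines an equivalence $\widetilde{\mathcal K}_v$ between $M_v$ and $M_v^{t_v}$, which contains $\mathcal K_v$ as a bridge. Replace $P$ by
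$$P*_{\mathcal L_v}(\widetilde{\mathcal K}_v\otimes\mathcal K_{\mathrm{lk}(v)}).$$
Its corners are the graph products with the enlarged algebras at $v$, and all vertices remain matched.

*Step 2: non-scalar amplifications.* It remains to show that the graph product is unchanged when the algebra at one non-pinned vertex $v$ is replaced by an amplification of size $1$. Let $\mathcal K_v$ be the corresponding equivalence.

Choose a component $C$ of $\Gamma\setminus\mathrm{st}(v)$ with maximal boundary. Let $D$ be the union of the components whose boundary lies in $\partial C$. Since $v$ is not pinned, there is $x\in(\partial C)^\perp\setminus\mathrm{st}(v)$. The boundary of its component contains $\partial C$, so $x\in D$.

Repeat this with the remaining components. At each stage, the component of $x$ has not been removed earlier, since otherwise $C$ would have been removed too. We obtain a partition $\Gamma\setminus\mathrm{st}(v)=D_1\sqcup\dots\sqcup D_k$ into unions of components, with vertices $x_j\in D_j\cap(\partial D_j)^\perp$.

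Lemma 6.1 gives an equivalence $\mathcal K_j$ over $\{v,x_j\}$ that contains $\mathcal K_v$ and the identity of $M_{x_j}$ as bridges. Start from $\mathcal K_v\otimes\mathrm{id}_{\mathrm{lk}(v)}$. For each $j$, amalgamate first with $\mathcal K_j\otimes\mathrm{id}_{\partial D_j}$ over $\{v\}\cup\partial D_j$, and then with $\mathrm{id}_{\bar D_j}$ over $\{x_j\}\cup\partial D_j$. The result is an equivalence of dimension $1$ between the two graph products. ∎

## 7. Applications and obstructions to rigidity

### 7.1. Calculations of symmetry groups

**Proof of Corollary D.** The assertion on $\mathcal F(M_\Gamma)$ follows from Theorem C. Suppose that $\Gamma$ has no separating star. By Theorem C(1), applied to an automorphism and to its inverse, every automorphism is, up to an inner one, a permutation of the vertex algebras along a graph automorphism. These permutations form the stated semidirect product.

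If such an automorphism equals $\mathrm{Ad}(u)$, it fixes every vertex by Theorem 2.1(a). Theorem 2.1(e) then gives $u\in\bigcap_vM_{\mathrm{st}(v)}=\mathbb C1$. ∎

### 7.2. Proof of Theorem E

(1) Start with a clique $\{a_1,a_2,b_1,b_2\}$. For each pair $(i,j)$, add a pentagon $C_{ij}$ and join one of its vertices $r_{ij}$ to $a_i$ and $b_j$. The resulting graph is square-free.

It is also transvection-free. The stars of $r_{i1}$ and $r_{i2}$ meet only in $a_i$, and similarly for $b_j$. A pentagon vertex is the only common point of the stars of its two neighbours in the pentagon.

Let $Q$ be a II$_1$ factor with trivial fundamental group. Put $M_{a_i}=M_{b_j}=Q$, $N_{a_i}=Q^2$ and $N_{b_j}=Q^{1/2}$. Place $R$ at all other vertices. No $N_w$ is isomorphic to $Q$.

Each $\mathcal K_{a_i}\otimes\mathcal K_{b_j}$ has dimension $1$, so it comes from an isomorphism. Since the complementary pair also has dimension $1$, the tensor product of all four equivalences contains $\mathcal K_{a_i}\otimes\mathcal K_{b_j}$ as a bridge.

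The edge $\{a_i,b_j\}$ is collapsible in $C_{ij}\cup\{a_i,b_j\}$. So its isomorphism extends to this subgraph by the identity on $C_{ij}$. Amalgamating these four extensions with the equivalence over the clique gives $M_\Gamma\cong N_\Gamma$.

(2) Start with the join of three non-adjacent pairs $A=\{a_1,a_2\}$, $B=\{b_1,b_2\}$ and $D=\{d_1,d_2\}$. For $i=1,2$, add two pentagons:

- a pentagon $C_i$, with all its vertices joined to $B$ and one vertex $r_i$ also joined to $a_i$ and $d_i$;
- a pentagon $C_i'$, with all its vertices joined to $A$ and one vertex $r_i'$ also joined to $b_i$ and $d_i$.

This graph is transvection-free. Indeed, $a_i$ is the only vertex whose star contains $B\cup D\cup\{r_i\}$, and symmetrically for $b_i$. Likewise, $d_i$ is the only vertex whose star contains $A\cup B\cup\{r_i\}$. A vertex of $C_i$ is the only one whose star contains $B$ and its two pentagon neighbours, and symmetrically for $C_i'$.

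Fix $s>0$. Choose equivalences between copies of $R$, of dimension $s$ at $a_i$ and $b_i$, and of dimension $1/s$ at $d_i$. Lemma 6.1 gives $\mathcal K_A$, $\mathcal K_B$ and $\mathcal K_D$. Their tensor product has dimension $s$. It contains the bridges
$$\mathcal K_{a_i}\otimes\mathcal K_{d_i}\otimes\mathcal K_B\qquad\text{and}\qquad\mathcal K_{b_i}\otimes\mathcal K_{d_i}\otimes\mathcal K_A.$$

As in (1), $\mathcal K_{a_i}\otimes\mathcal K_{d_i}$ comes from an isomorphism, which extends over $C_i\cup\{a_i,d_i\}$. Tensor this extension with $\mathcal K_B$, and do the symmetric construction for $C_i'$. Amalgamating the four resulting equivalences with the one over $A\cup B\cup D$ gives $R_\Gamma^s\cong R_\Gamma$. ∎

**Remark 7.1.** Factoriality is needed in Theorem C(2), even for girth at least $5$. Join two pentagons by a path of length two. The middle vertex $v$ is not pinned. By Theorem B, replacing $M_v=Q\oplus Q$, with equal weights, by its amplification $Q^{1/2}\oplus Q^{3/2}$ does not change the graph product.
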